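# The hole in the thermal cloud of a trapped Bose gas at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the exact Gibbs state of $N$ repulsive bosons in an isotropic harmonic trap, at a fixed fraction of the critical temperature, for an interaction that shrinks to a contact potential as $N\to\infty$. An auxiliary-field representation gives the non-condensate and anomalous densities pointwise, with error $o(T)$, in terms of two Green functions of the Gross-Pitaevskii problem. We analyze the resulting radial equations and prove that the thermal cloud has a hole at the center of the trap for every value of the coupling. The hole therefore survives at large atom numbers, contrary to what had been suggested on the basis of a local variational theory. The modulus of the anomalous density, on the other hand, is peaked at the center when the coupling is large. No numerical input is used.

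## 1. Introduction

Below its critical temperature, a trapped Bose gas consists of a condensate and a thermal cloud. The condensate is described by the Gross-Pitaevskii (GP) equation [1]. The shape of the cloud inside the condensate is a more delicate matter, on which the available approximations disagree.

Semiclassical mean-field theories [2] and numerical solutions of the Hartree-Fock-Bogoliubov-de Gennes (HFB-BdG) equations [3, 4] give a non-condensate density $\tilde n$ with a local minimum, or "hole", at the center. A similar dip has been reported for the anomalous density $\tilde m$ [4, 5]. The exact profiles of the ideal gas are studied in [6, 7].

Boudjemâa and Benarous [8] reached the opposite conclusion. From the Balian-Vénéroni variational principle they derived local equations, whose numerical solutions for 2000 atoms decrease monotonically from the center. They asked whether the HFB-BdG holes disappear for large atom numbers, and mentioned a preliminary calculation suggesting that they do. They later found a dip in $\tilde m$ at strong coupling [9]. Time-of-flight images do not decide the question, since they mainly reflect the momentum distribution [10].

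The treatments of the interacting gas just mentioned rest on uncontrolled approximations, and the rigorous results do not resolve the effect. Lewin, Nam, Serfaty and Solovej [11] justified Bogoliubov theory for mean-field Gibbs states at temperatures that stay bounded as $N\to\infty$. At temperatures of order $T_c$, Deuchert, Seiringer and Yngvason [12] determined the density matrix of the trapped gas in the GP scaling, up to $o(N)$ in trace norm. Deuchert and Seiringer [13] described the cloud on its own, much larger, length scale. The hole is a pointwise effect of order $N^{1/3}$ on the scale of the condensate, and is invisible at these accuracies. Bogoliubov corrections at temperatures of order $T_c$ were established by Deuchert, Nam and Napiórkowski [14] and by Deuchert, Napiórkowski and Ruba [15], but for a homogeneous gas on a torus.

In this paper we answer the question of [8] for the exact many-body state, in the scaling limit (2.1)-(2.2) below. We show that

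$$\tilde n(x)=\zeta(3/2)\Big(\frac T{4\pi}\Big)^{3/2}+TF(x)+o(T),\qquad \tilde m(x)=TM(x)+o(T),$$

where $F$ and $M$ are determined by the normalized GP ground state $\varphi$. Our main result is the inequality

$$\Delta F(0)>\tfrac12\varphi(0)^2 ,$$

valid for every coupling from the ideal gas to the Thomas-Fermi regime. We also show that $|M|$ has a strict local maximum at the center for large coupling.

The expressions for $F$ and $M$ are those expected from the classical-field limit of number-conserving Bogoliubov theory [16]. To our knowledge, their derivation from the trapped Gibbs state and the bounds on their curvature are new. The derivation uses the Hubbard-Stratonovich transformation, applied rigorously to Bose gases by Fröhlich, Knowles, Schlein and Sohinger [17]. It also uses the separation of the condensate pole in the canonical contour integral, which is familiar for the ideal gas [18].

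The paper is organized as follows. Section 2 defines the model and gives its auxiliary-field representation. Section 3 applies this representation to obtain the two densities. Section 4 presents the static radial equations and their boundary conditions. Section 5 contains the results on the profiles, and section 6 our conclusions.

## 2. The auxiliary-field equations

We measure lengths in units of the oscillator length $a_{HO}$ and energies in units of half the level spacing, and we write $r=|x|$. The Hamiltonian of the $N$ bosons is

$$H_N=\sum_{i=1}^N(-\Delta_i+x_i^2)+\frac\lambda N\sum_{i<j}v_N(x_i-x_j),\qquad v_N(x)=\ell^{-3}v(x/\ell).\tag{2.1}$$

Here $\lambda\ge0$, and $v\ge0$ is smooth, radial and compactly supported, with $\int v=1$ and nonnegative Fourier transform. We fix $0<\eta<1/18$ and $0<\tau<1$, and set

$$\ell=N^{-\eta},\qquad T=\beta^{-1}=\tau T_c,\qquad T_c=2\big(N/\zeta(3)\big)^{1/3},\qquad g=\lambda(1-\tau^3).\tag{2.2}$$

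The parameter $g$ is the usual coupling $8\pi N_ca/a_{HO}$, where $N_c$ is the condensate number and $a$ the scattering length in the Born approximation.

Let $\gamma$ and $\gamma^{(2)}$ be the one- and two-body density matrices of the canonical Gibbs state, with traces $N$ and $N(N-1)$. Their kernels are continuous. Following Penrose and Onsager [19], we define $N_c$ as the largest eigenvalue of $\gamma$, and $\varphi_c>0$ as its normalized eigenfunction. With $Q_c=1-|\varphi_c\rangle\langle\varphi_c|$, the two densities are

$$\tilde n(x)=\gamma(x,x)-N_c\varphi_c(x)^2,\qquad \tilde m(x)=N_c^{-1}\big[(Q_c\otimes Q_c)\,\gamma^{(2)}(\varphi_c\otimes\varphi_c)\big](x,x).\tag{2.3}$$

The second is the number-conserving form of the anomalous average [16]. Both are radial functions.

We denote by $\varphi$ the unique positive normalized solution of the GP equation

$$(-\Delta+r^2+g\varphi^2-\mu)\varphi=0 .\tag{2.4}$$

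It is the minimizer of the GP energy, and is smooth, radial, nonincreasing and rapidly decaying [1].

In sections 2 and 3, the constants $c,C>0$ are independent of $N$, which is taken large. The brackets $\langle f,f'\rangle=\int ff'$ are bilinear, and $A^{t}$ is the transpose of $A$. We write $\|\cdot\|_{p\to q}$ for operator norms, $\|\cdot\|=\|\cdot\|_{2\to2}$, and $\|\cdot\|_{S_p}$ for Schatten norms. The norm of $L^2\cap L^\infty$ is $\|\cdot\|_*$, and $|||\cdot|||$ is the operator norm from $L^1+L^2$ to $L^2\cap L^\infty$. The last norm controls kernels pointwise.

As a reference we take a self-consistent Hartree state. Its density $n_H$ is the density of the Bose distribution, with $N$ particles, of the operator

$$-\Delta+r^2+V,\qquad V=(\lambda/N)\,v_N*n_H .$$

Such a density exists by Schauder's theorem. Indeed, for fixed $N$, the map from $n_H$ to the new density is continuous on $\{n\in L^1:n\ge0,\ \int n=N\}$. Its image has bounded kinetic and trap energies, and is therefore precompact.

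Let $h$ be the above operator minus its lowest eigenvalue. Let $0=e_0<e_1\le\dots$ be the eigenvalues of $h$ and $u>0$ its normalized ground state. We put

$$\Pi=1-|u\rangle\langle u|,\qquad G_N=\Pi h^{-1},\qquad \gamma_0=\Pi\,(e^{\beta h}-1)^{-1},\qquad N_0=N-\mathrm{Tr}\,\gamma_0 .$$

**Lemma 1.** *We have $e_1\ge c$ and $N_0/N\to1-\tau^3$. Moreover $V\to g\varphi^2$ uniformly, $\|u-\varphi\|_*\to0$, and $u$ is bounded in the domain of $-\Delta+r^2$. Finally,*

$$\mathrm{Tr}(\gamma_0+\gamma_0^2)\le CN,\qquad\|\gamma_0\|_{2\to*}\le CT,\qquad|||\gamma_0|||\le CT^{3/2},\tag{2.5}$$

$$\int(1+\beta r^2)\,\big|n_H(x)-N_0u(x)^2-\gamma_0(x,x)\big|\,dx\le C .\tag{2.6}$$

*Proof.* Since $V\ge0$ and $\int V=\lambda$, a Gaussian trial function bounds the subtracted eigenvalue by $3+\lambda$. Hence $0\le e^{-th}(x,y)\le e^{Ct}(4\pi t)^{-3/2}$.

Write the Bose distribution as $\sum_{l\ge1}e^{-l\beta(h+s)}$ with $s>0$. The terms with $l\beta\le2$ contribute at most $CT^{3/2}$ to $n_H$. The remaining terms add up to an operator bounded by $Ne^{-h}$. Thus $n_H\le CN$ and $0\le V\le C$.

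The $e_j$ therefore differ from the oscillator levels by at most $C$. Eigenvalues depend continuously on $V$ in the weak-$*$ compact set $0\le V\le C$, and the ground state is always simple. This gives $e_1\ge c$.

Summing over the levels, we obtain $\mathrm{Tr}\,\gamma_0=(\tau^3+o(1))N$ and $\sum_{j\ge1}n_j(1+n_j)(1+\beta e_j)\le CN$, where $n_j=(e^{\beta e_j}-1)^{-1}$. The other bounds in (2.5) follow from the heat kernel bound, the gap, and $\|(h+1)^{-1}\|_{2\to\infty}\le C$.

The mode $u$ holds at least $N_0$ particles, so $\beta s\le C/N$. Replacing $s$ by zero changes the $j$-th occupation by at most $\beta s\,n_j(1+n_j)$. The mean of $r^2$ in that mode is at most $e_j+C$. This proves (2.6).

It also follows that $V=\lambda(N_0/N)\,v_N*u^2+O(N^{-1/2})$ uniformly. The function $u$ is bounded in the oscillator domain, which embeds compactly in $L^2\cap L^\infty$. Every limit point of $u$ is a positive normalized solution of (2.4), and hence equals $\varphi$. ∎

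Up to an additive constant, $H_N=\sum_ih_i+W$, where

$$W=\frac\lambda{2N}\iint v_N(x-y)\,d\nu(x)\,d\nu(y)\ge0,\qquad d\nu=\sum_i\delta_{x_i}-n_H\,dx .$$

Let $B_t(x)$ be the centered Gaussian field with covariance $(\lambda/N)\min(t,t')\,v_N(x-x')$, and write $B=B_\beta$. For an even integer $J$, put $t_k=k\beta/J$, $\delta B_k=B_{t_k}-B_{t_{k-1}}$, and

$$U=e^{-i\delta B_J}e^{-\beta h/J}\cdots e^{-i\delta B_1}e^{-\beta h/J}.$$

The increments are independent, and $\mathbb E\exp(-i\int\delta B_k\,d\nu)=e^{-\beta W/J}$. Therefore

$$\big(e^{-\beta W/J}e^{-\beta\sum_ih_i/J}\big)^J=\mathbb E\big[e^{i\int Bn_H}\,U^{\otimes N}\big].\tag{2.7}$$

The operator $W$ is bounded and $e^{-t\sum h_i}$ is trace class for $t>0$. The left side of (2.7) thus converges in trace norm to $e^{-\beta(\sum h_i+W)}$ as $J\to\infty$ [20]. All our estimates are uniform in $J$, so they pass to this limit.

The usual cycle expansion applies to $U^{\otimes N}$ on symmetric functions. Put $S(z)=(1-zU)^{-1}-1$, and let $\mathcal P$ exchange two particles. The trace and the unnormalized one- and two-body density matrices of $U^{\otimes N}$ are the coefficients of $z^N$ in

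$$\frac1{\det(1-zU)},\qquad\frac{S(z)}{\det(1-zU)},\qquad\frac{(1+\mathcal P)\,S(z)\otimes S(z)}{\det(1-zU)} .\tag{2.8}$$

## 3. Application of the auxiliary-field formalism to trapped Bose gases

We introduce the two linearized GP operators

$$L_-=-\Delta+r^2+g\varphi^2-\mu,\qquad L_+=L_-+2g\varphi^2 .$$

Let $G_\pm$ be the inverse of $L_\pm$ compressed to the orthogonal complement of $\varphi$, extended by $G_\pm\varphi=0$. We define

$$F_\pm(x)=\lim_{y\to x}\Big[G_\pm(x,y)-\frac1{4\pi|x-y|}\Big],\qquad F=\frac{F_++F_-}2,\qquad M=\frac{F_+-F_-}2 .\tag{3.1}$$

**Theorem 1.** *As $N\to\infty$, uniformly for $x$ in compact sets,*

$$\tilde n(x)=\zeta(3/2)(T/4\pi)^{3/2}+TF(x)+o(T),\qquad\tilde m(x)=TM(x)+o(T).$$

The rest of this section proves the theorem.

*The size of the field.* Fix $\theta$ with $2\eta<\theta<1/9$, and put

$$\varepsilon=N^{-2/3+\theta},\qquad\delta=N\varepsilon^3T^2=O(N^{3\theta-1/3})\to0 .$$

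We shall often use $\ell^{-2}\le C\varepsilon T^2$ and $\varepsilon T+\varepsilon^2N\le C\delta$. Call the field *good* if

$$|\partial^\alpha B_t(x)|\le\varepsilon\,\ell^{-|\alpha|}(1+\beta r^2)^{1/2}\qquad\text{for all }|\alpha|\le2,\ t\le\beta,\ x\in\mathbb R^3 .\tag{3.2}$$

In law, $B_t(x)=(\lambda\beta/N)^{1/2}\ell^{-3/2}\mathcal B_{t/\beta}(x/\ell)$, where $\mathcal B$ is a fixed Gaussian field, smooth and stationary in space. The supremum of a bounded Gaussian process has Gaussian tails (Borell's inequality [21]). Applying this to $\partial^\alpha\mathcal B$ on each unit cube and summing, we get

$$\mathbb P(\text{not good})\le N^C\exp(-cN^{2\theta-3\eta}).\tag{3.3}$$

Until we take averages, we assume that the field is good.

*The propagator.* We say that an operator $A$ is *of order $s$* if $A$ and $A^t$ satisfy

$$\|A\|+\|A\|_{\infty\to\infty}\le Cs,\quad\|A\|_{2\to\infty}\le CsT^{3/4},\quad\|A\|_{1\to\infty}\le CsT^{3/2},\quad\|A\|_{S_1}\le CsN .$$

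This implies $\|A\|_{S_2}\le Cs\sqrt N$, and the property is preserved by multiplication with $\Pi$. The terms of degree zero and one in the expansion of $U$ are

$$U_0=e^{-\beta h},\qquad U_1=-i\sum_ke^{-(\beta-t_k)h}\,\delta B_k\,e^{-t_kh}.$$

**Lemma 2.** *The operators $U_0$, $U-U_0$ and $U-U_0-U_1$ are of order $1$, $\varepsilon$ and $\varepsilon^2$ respectively.*

*Proof.* Let $U(\zeta)$ be obtained by replacing $B_t$ with $\zeta B_t$, where $\zeta$ is complex. By Cauchy's estimates, it suffices to show that $U(\zeta)$ is of order 1 for $|\zeta|\le1/\varepsilon$.

Put $\Theta_t=2(\mathrm{Im}\,\zeta)B_t$, and let $U^\sharp$ be the product in which $e^{-i\delta B_k}$ is replaced by $e^{\Theta_{t_k}-\Theta_{t_{k-1}}}$. On $[t_{k-1},t_k]$ consider

$$f=\exp\big(\Theta_{t_{k-1}}-tr^2/2+C_1t/\beta\big).$$

By (3.2) and $\beta\ell^{-2}\to0$, we have $|\Delta\Theta|+|\nabla\Theta|^2=o(1)(T+r^2)$. Hence $(\partial_t+h)f\ge0$ for a suitable constant $C_1$. The multiplication at time $t_k$ turns $f$ into the corresponding function on the next interval. The comparison principle now gives

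$$U^\sharp1\le\exp(\Theta_\beta-\beta r^2/2+C_1)\le Ce^{-\beta r^2/4}.$$

The same argument applies with $\Theta/2$, to the transposed product, and to each half of the product.

It follows that $U(\zeta)$ is bounded on $L^\infty$ and on $L^1$, and hence on $L^2$. The Cauchy-Schwarz inequality in the intermediate variables gives $|U(\zeta)(x,y)|^2\le U_0(x,y)U^\sharp(x,y)$. Thus

$$\int|U(\zeta)(x,y)|^2dy\le CT^{3/2}e^{-\beta r^2/4}.$$

This bounds the $2\to\infty$ norm by $CT^{3/4}$ and the Hilbert-Schmidt norm by $C\sqrt N$. Multiplying the two halves of the product gives the last two bounds. ∎

Since $hu=0$, (3.2) gives $\|h(B_tu)\|_2\le C\varepsilon\ell^{-2}$. Summation by parts in $k$ then yields

$$\|U_1u+iBu\|_2+\|U_1^tu+iBu\|_2\le C\beta\varepsilon\ell^{-2}.\tag{3.4}$$

With $R_0=\Pi+\gamma_0$, we also have the exact identities

$$\langle u,U_1u\rangle=-i\langle u,Bu\rangle,\qquad\mathrm{Tr}(U_1R_0)=-i\,\mathrm{Tr}(B\gamma_0).\tag{3.5}$$

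*The condensate pole.* Put $D=\Pi U\Pi$, $D_0=\Pi U_0\Pi$ and $R(z)=\Pi(1-zD)^{-1}$. Fix $c_0>0$ with $4c_0<e_1$ for all $N$. Since $\varepsilon=o(\beta)$, we have $\|R(z)\|\le CT$ for $|z|\le e^{2c_0\beta}$. The Schur complement formula reads

$$\det(1-zU)=d(z)\det(1-zD),\qquad(1-zU)^{-1}=R(z)+\frac{|u+\xi\rangle\langle u+\xi'|}{d(z)},\tag{3.6}$$

where

$$\xi=zR\,Uu,\qquad\xi'=zR^tU^tu,\qquad d(z)=1-z\langle u,Uu\rangle-z\langle U^tu,\xi\rangle .$$

Lemma 2 gives $\|\Pi Uu\|_*+\|\Pi U^tu\|_*\le C\varepsilon$, so $d(z)=1-z+O(\varepsilon)$ on this disc. By Rouché's theorem and Cauchy's estimates, there is a point $z_0=1+O(\varepsilon)$ such that

$$d(z)=(z_0-z)\big(1+O(\varepsilon T)\big)\qquad\text{for }|z|\le e^{c_0\beta}.\tag{3.7}$$

We say that $z$ is *near* $z_0$ if $|z-z_0|\le c_0\beta/2$. For such $z$, the operator $E=zD-D_0$ is of order $\varepsilon_z=\varepsilon+|z-1|\le C\beta$. By (2.5), $\|R_0E\|_{2\to*}\le C\varepsilon_zT$, and likewise for $E^t$. The identity $R-R_0=R_0ER_0+R_0ERER_0$ then gives

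$$|||R(z)-R_0|||\le C\varepsilon_zT^2,\qquad\|\xi(z)\|_*+\|\xi'(z)\|_*\le C\varepsilon T .\tag{3.8}$$

In particular $\xi(z_0)=\gamma_0U_1u+O(\varepsilon^2T^2)$ in $\|\cdot\|_*$. The operator $\gamma_0-TG_N$ is bounded by $1/2$ and commutes with $h$, so $\|(\gamma_0-TG_N)Bu\|_*\le C\varepsilon\ell^{-2}$. Together with (3.4), this gives

$$\xi(z_0)=-iTG_NBu+O(\varepsilon^2T^2)\quad\text{in }\|\cdot\|_* ,\tag{3.9}$$

and the same formula for $\xi'(z_0)$. Inserting (3.4), (3.5) and (3.9) into $d(z_0)=0$, we find

$$\log z_0=i\langle u,Bu\rangle+T\langle Bu,G_NBu\rangle+O(\delta/N).\tag{3.10}$$

Next, let $Z_0=\det(1-D_0)^{-1}$ and $\Omega(z)=z^{-N-1}/\det(1-zD)$. We have $\det(1-zD)=Z_0^{-1}\det(1-ER_0)$. At $z=z_0$ we have $\|ER_0\|=o(1)$ and $\|ER_0\|_{S_2}^2\le C\varepsilon^2N$. Using Lemma 2 and (3.5),

$$-\log\det(1-ER_0)=\mathrm{Tr}(ER_0)+O(\delta)=(\log z_0)\,\mathrm{Tr}\,\gamma_0-i\,\mathrm{Tr}(B\gamma_0)+O(\delta).$$

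We combine this with (3.10). By (2.6), the terms linear in $B$ cancel against $\int Bn_H$ up to $O(\varepsilon)$, and we are left with

$$e^{i\int Bn_H}\,\Omega(z_0)=Z_0\,e^{-q}\big(1+O(\delta)\big),\qquad q=N_0T\langle Bu,G_NBu\rangle\ge0 .\tag{3.11}$$

The logarithmic derivative of $\Omega$ is $-(N+1)/z+\mathrm{Tr}\,DR(z)$. At $z_0$ it equals $-N_0+O(\varepsilon TN)$, and its derivative is $O(NT)$. Hence

$$\Omega^{(j)}(z_0)=(-N_0)^j\,\Omega(z_0)\big(1+O(\delta)\big),\qquad j=1,2 .\tag{3.12}$$

On the circle $|z|=e^{c_0\beta}$, the operator $(D-D_0)(1-zD_0)^{-1}$ has norm $o(1)$ and trace norm $O(\varepsilon N)$. Therefore

$$|\det(1-zD)|^{-1}\le e^{C\varepsilon N}\det(1-e^{c_0\beta}D_0)^{-1}\le Z_0\exp\big[c_0\beta(\tau^3+o(1))N\big].$$

Because $\tau<1$, this gives $|\Omega|\le Z_0\exp(-cN^{2/3})$ on the circle.

Let $f$ be analytic and bounded by a power of $N$ on $|z|\le e^{c_0\beta}$, and let $k\in\{0,1,2\}$. We write the coefficient of $z^N$, denoted $[z^N]$, as a contour integral and move the contour to this circle. The residue at $z_0$ follows from (3.7), (3.11), (3.12) and Cauchy's estimates for $f$:

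$$e^{i\int Bn_H}\,[z^N]\frac{f(z)}{d(z)^k\det(1-zU)}=Z_0e^{-q}\frac{N_0^k}{k!}\Big[f(z_0)\big(1+O(\delta)\big)+O\Big(\frac TN\sup_{z\text{ near }z_0}|f|\Big)\Big]+O\big(Z_0e^{-cN^{2/3}}\big).\tag{3.13}$$

We apply this formula to matrix elements between test functions in the unit ball of $L^1+L^2$. The required polynomial bounds follow from $R-\Pi=zD+z^2DRD$ and Lemma 2.

*The Gaussian average.* The vector $X=(N_0T)^{1/2}Bu$ is Gaussian, with covariance

$$\mathcal K(x,y)=\lambda(N_0/N)\,u(x)\,v_N(x-y)\,u(y),$$

and $q=\langle X,G_NX\rangle$. Since $G_N\le C(1-\Delta)^{-1}$, we have $\mathbb Eq=\mathrm{Tr}(G_N\mathcal K)\le C/\ell$. Jensen's inequality gives $\mathbb Ee^{-q}\ge\exp(-CN^\eta)$.

For any field, good or not, $|U(x,y)|\le U_0(x,y)$. The cycle expansion then bounds the matrix elements of the coefficients in (2.8) by $N^CZ_0$. Now $2\theta-3\eta>\eta$. By (3.3), the fields that are not good contribute less than any power of $N$, relative to $Z_0\,\mathbb Ee^{-q}$. So does the last term of (3.13).

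We may thus average with the Gaussian measure $\mathbb E_q[\,\cdot\,]=\mathbb E[e^{-q}\,\cdot\,]/\mathbb Ee^{-q}$. Under this measure $Y=G_NX$ is centered, with covariance

$$\mathbb E_q\,Y\otimes Y=G_N(1+2\mathcal KG_N)^{-1}\mathcal KG_N=:-M_N .\tag{3.14}$$

This operator is nonnegative and at most $G_N\mathcal KG_N$, so $|||M_N|||\le C$. Formula (3.9) becomes

$$\sqrt{N_0}\;\xi(z_0)=-i\sqrt T\,Y+o(\sqrt T),\tag{3.15}$$

and likewise for $\xi'(z_0)$.

*The two densities.* By (3.6), the blocks of $S$ are

$$\Pi S\Pi-\gamma_0=R-R_0+\frac{|\xi\rangle\langle\xi'|}d,\qquad\Pi Su=\frac\xi d,\qquad\langle u,Su\rangle=\frac1d-1 .$$

We insert them into (3.13), use (3.8), (3.14) and (3.15), and divide by the partition function, which is the case $f=1$, $k=0$. The result is

$$|||\Pi\gamma\Pi-\gamma_0-TM_N|||=o(T),\qquad\|\Pi\gamma u\|_*=o(\sqrt{NT}),\qquad\langle u,\gamma u\rangle=N_0(1+o(1)).\tag{3.16}$$

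The second estimate uses $\mathbb E_qY=0$.

To pass from $u$ to the true condensate, write $\varphi_c=\alpha u+\chi$ with $\chi\perp u$. The eigenvalue equation is

$$N_c\chi=\alpha\,\Pi\gamma u+\Pi\gamma\Pi\chi,\qquad\alpha\big(N_c-\langle u,\gamma u\rangle\big)=\langle\Pi\gamma u,\chi\rangle .$$

Since $N_c\ge cN$ and $|||\Pi\gamma\Pi|||\le CT^{3/2}$, it implies

$$\|\chi\|_*=o(\sqrt{T/N}),\qquad1-\alpha^2=o(T/N),\qquad N_c=\langle u,\gamma u\rangle+o(T),\qquad\|\Pi\gamma u-N_c\alpha\chi\|_*=o(T).$$

Thus $\gamma-N_c|\varphi_c\rangle\langle\varphi_c|$ and $\Pi\gamma\Pi$ differ by $o(T)$ in $|||\cdot|||$. Uniformly in $x$,

$$\tilde n(x)=\gamma_0(x,x)+TM_N(x,x)+o(T).\tag{3.17}$$

For the anomalous density, write $Q_cS\varphi_c=\psi(z)/d(z)$, where

$$\psi=d\,Q_c\big[(R-\Pi)\chi-\alpha u\big]+\langle u+\xi',\varphi_c\rangle\,Q_c(u+\xi).$$

Here $\|Q_cu\|_*=o(\sqrt{T/N})$. Hence $\|\psi\|_*\le C\varepsilon T$ near $z_0$, and $\psi(z_0)=\xi(z_0)+o(\sqrt{T/N})$. We apply (3.13) with $k=2$ and $f=2\psi\otimes\psi$. By (2.8), (3.14) and (3.15),

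$$\tilde m(x)=TM_N(x,x)+o(T).\tag{3.18}$$

*The limit.* By Lemma 1 and the resolvent identity, $\|G_N-G_-\|_{2\to*}\to0$. The operators $\mathcal K$ are uniformly bounded and converge strongly to $g\varphi^2$. The operator $G_-$ is compact, and $y\mapsto G_-(\cdot,y)$ is continuous in $L^2$. Hence, locally uniformly, the kernel of $M_N$ converges to that of

$$-G_-(1+2g\varphi^2G_-)^{-1}g\varphi^2G_-=\tfrac12(G_+-G_-).$$

Its diagonal is $M$. Finally,

$$\gamma_0(x,x)-\zeta(3/2)(T/4\pi)^{3/2}=\sum_{l\ge1}k_N(l\beta,x),\qquad k_N(t,x)=e^{-th}(x,x)-u(x)^2-(4\pi t)^{-3/2}.$$

The Feynman-Kac formula and the gap give $|k_N|\le C\min(t^{-1/2},t^{-3/2})$, locally uniformly in $x$. By dominated convergence, $\beta$ times the sum tends to

$$\int_0^\infty\big[e^{-tL_-}(x,x)-\varphi(x)^2-(4\pi t)^{-3/2}\big]dt=F_-(x).\tag{3.19}$$

Since $F=F_-+M$, Theorem 1 follows from (3.17) and (3.18). ∎

## 4. The Static Radial Equations

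The curvature of $F_\pm$ at the center involves only the $s$ and $p$ waves. We treat both signs together and omit the index when it is clear. Define

$$\rho=\frac{\varphi^2}{\varphi(0)^2},\qquad b=-\frac{\varphi'}\varphi=r\,\omega(r),\qquad\omega_0=\omega(0),\qquad P_-=0,\quad P_+=2g\varphi^2 .$$

Then $\rho'=-2b\rho$ and $P'=-2bP$. We introduce radial functions $\sigma$ and $w$ by

$$4\pi G(x,0)=\sqrt\rho\;\sigma(r),\qquad4\pi\nabla_yG(x,0)=\sqrt\rho\;w(r)\,x/r .$$

The Green functions satisfy $LG(\cdot,y)=\delta_y-k(y)\varphi$. Here $k_-=\varphi$ and, for $g>0$, $k_+=L_+^{-1}\varphi/\langle\varphi,L_+^{-1}\varphi\rangle$. For $g=0$ the two signs coincide. With

$$\mathcal L_lf=-\frac{(\rho r^2f')'}{\rho r^2}+\frac{l(l+1)}{r^2}f+Pf,\qquad\kappa=4\pi\varphi(0)k(0),$$

the radial equations for $r>0$ are

$$\mathcal L_0\sigma=-\kappa,\qquad\int_0^\infty\rho r^2\sigma\,dr=0,\qquad\mathcal L_1w=0 .\tag{4.1}$$

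In particular $\kappa_-=4\pi\varphi(0)^2=\big(\int_0^\infty\rho r^2dr\big)^{-1}$. The functions $\varphi\sigma$ and $\varphi w$, with all their derivatives, decay faster than any power at infinity. Since $b\le r$ (Lemma 3), no boundary terms will arise there.

Near the origin we use Hadamard's parametrix [22]. To any prescribed finite order of differentiability,

$$G(x,y)=\frac{G^{s}(x,y)}{4\pi|x-y|}+G^{r}(x,y),$$

with $G^s,G^r$ smooth and $G^s=1+O(|x-y|^2)$. The projection only adds smooth terms. Thus $F_\pm(x)=G^r(x,x)$ is smooth. Averaging over angles gives the differentiable expansions

$$\sigma=\frac1r+A+\sigma_1r+\sigma_2r^2+\cdots,\qquad w=\frac1{r^2}+w_0+w_1r+\cdots,\qquad A_\pm=4\pi F_\pm(0).$$

The even powers in $\sqrt\rho\,\sigma$ and the odd powers in $\sqrt\rho\,w$ come from $G^r$ alone. At the origin, using the symmetry of $G$, we get

$$4\pi\Delta_xG^r=4\pi\Delta_yG^r=6\sigma_2-3\omega_0A,\qquad4\pi\nabla_x\!\cdot\!\nabla_yG^r=3w_1 .$$

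The curvature is therefore given by

$$I_\pm:=2\pi\Delta F_\pm(0)=6\sigma_2+3w_1-3\omega_0A .\tag{4.2}$$

We shall also use the flux $\Phi=-\rho r^2\sigma'$, which satisfies

$$\Phi'=-\rho r^2(\kappa+P\sigma),\qquad\Phi=1+O(r^2).\tag{4.3}$$

Write $\mathrm{fp}\!\int$ for the constant term of $\int_{r_0}^\infty$ as $r_0\to0$. Multiplying (4.3) by $\sigma$, integrating by parts and using (4.1), we obtain

$$\mathrm{fp}\!\int\rho r^2\sigma'^2dr=A-K,\qquad K=\int_0^\infty\rho r^2P\sigma^2dr .\tag{4.4}$$

From now on $K$ refers to the sign $+$, since it vanishes for the other.

**Lemma 3.** *For every $g\ge0$:*

*(i) $\omega$ is nondecreasing, and $1/\mu\le\omega\le1$;*

*(ii) $0<\kappa_+\le\kappa_-$;*

*(iii) $A_-<0$ and $A_+\le A_--K$.*

*Proof.* For $g=0$ we have $\omega=1$, $\mu=3$ and $\kappa_+=\kappa_-$. So in (i) and (ii) we assume $g>0$.

We use the following observation. Suppose that $Z(0)=Z(\infty)=0$, and that $Z'$ has the sign of a function $H$ which strictly decreases wherever $Z<0$. Then $Z\ge0$. Otherwise, on a maximal interval where $Z<0$, the derivative $Z'$ would be negative at one point and positive at a later one.

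(i) The GP equation reads $r\omega'+3\omega-r^2\omega^2=\mu-r^2-g\varphi^2$. Differentiating it gives

$$(r^4\rho\,\omega')'=2r^4\rho H,\qquad H=\omega^2+g\varphi^2\omega-1,\qquad H'=(2\omega+g\varphi^2)\,\omega'-2r\omega^2g\varphi^2 .\tag{4.5}$$

Since $\omega\ge0$, the observation applies to $Z=r^4\rho\,\omega'$. Hence $\omega'\ge0$.

It follows that $H(0)\ge0$, and with $\mu=3\omega_0+g\varphi(0)^2$ this gives $\omega_0\ge1/\mu$. If $\omega$ exceeded 1, then $Z\ge0$ would be strictly increasing from that point on, contradicting $Z(\infty)=0$.

(ii) Write $L_+^{-1}\varphi=e\varphi$. Then $e>0$ and $(\rho r^2e')'=\rho r^2(P_+e-1)$. The observation gives $e'\ge0$. Therefore $\kappa_+/\kappa_-=e(0)/\int e\varphi^2dx$ lies in $(0,1]$.

(iii) The resolvent identity gives

$$G_--G_+=G_+P_+G_++G_+P_+G_-P_+G_+ .\tag{4.6}$$

Evaluating at $(0,0)$ and dropping the last term, we get $A_--A_+\ge K$.

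For the sign $-$, equations (4.3) and (4.4) become

$$\Phi(r)=\kappa_-\int_r^\infty\rho\,t^2dt,\qquad A_-=\int_0^\infty\Big(\frac{\Phi^2}\rho-1\Big)\frac{dr}{r^2}.\tag{4.7}$$

Let $\rho_\alpha=e^{-\alpha r^2}$ have the same mass as $\rho$, and define $\Phi_\alpha$ accordingly. By (i), $\log(\rho/\rho_\alpha)$ is concave in $r^2$. So there is a radius $r_c$ such that $\rho\ge\rho_\alpha$ below $r_c$, while beyond $r_c$ the ratio $\rho/\rho_\alpha$ is at most 1 and nonincreasing.

The equality of the masses gives $\Phi\le\Phi_\alpha$. We also have $\Phi/\rho\le\Phi_\alpha/\rho_\alpha$. Below $r_c$ this follows from $\rho\ge\rho_\alpha$, and beyond $r_c$ from the monotonicity of the ratio. By (4.7) and scaling, $A_-$ is thus at most $\sqrt\alpha$ times its value at $g=0$. That value follows from (3.19) and Mehler's formula:

$$\frac4{\sqrt\pi}\int_0^\infty\big[(1-e^{-4t})^{-3/2}-1-(4t)^{-3/2}\big]dt=\frac2{\sqrt\pi}(\ln2-1)<0 .\qquad∎\tag{4.8}$$

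The remaining coefficient $w_1$ obeys a variational principle.

**Lemma 4.** *Let $p=r^{-2}+p_0+p_1r+\cdots$ near the origin, and let $\varphi p$ and its first two derivatives decay rapidly. Then*

$$3(w_1-p_1)=-\mathrm{fp}\!\int\rho r^2\,w\,\mathcal L_1p\;dr\;\ge\;-\mathrm{fp}\!\int\rho r^2\,p\,\mathcal L_1p\;dr .\tag{4.9}$$

*Proof.* Put $f=w-p=f_0+f_1r+\cdots$, so that $\mathcal L_1f=-\mathcal L_1p$. Green's identity gives

$$\int_{r_0}^\infty\rho r^2w\,\mathcal L_1f\,dr=\rho r^2(wf'-fw')\big|_{r_0}=\frac{2f_0}{r_0}+3f_1+O(r_0).$$

This is the equality. The difference between the two sides of the inequality is

$$\int_0^\infty\rho r^2f\mathcal L_1f\,dr=\int_0^\infty\rho\,(r^2f'^2+2f^2+r^2Pf^2)\,dr\ge0 .\qquad∎$$

## 5. Results for the Density Profiles

We begin with the thermal cloud.

**Theorem 2.** *For every $g\ge0$,*

$$\Delta F(0)>\tfrac12\varphi(0)^2+2\omega_0|F(0)| .\tag{5.1}$$

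*Consequently there is $r_*>0$, depending only on $g$, such that for each $r\in(0,r_*]$ and all sufficiently large $N$,*

$$\tilde n(r)-\tilde n(0)\ge\tfrac1{12}\,T\varphi(0)^2r^2 .\tag{5.2}$$

*Proof.* Consider first the sign $-$. The constant term of the first equation in (4.1) gives $6\sigma_2=\kappa_-$. In Lemma 4 we take $p=r^{-2}+2\omega_0$, for which $\mathcal L_1p=-4(\omega-\omega_0)/r^2\le0$. This yields

$$3w_1=4\int_0^\infty\rho\,w\,(\omega-\omega_0)\,dr\ge0,\tag{5.3}$$

$$I_-=\kappa_--3\omega_0A_-+3w_1>\kappa_- .\tag{5.4}$$

For the sign $+$, the $s$ and $p$ waves nearly cancel at large $g$, so they must be estimated together. We take $p=-\sigma'$. Then $p_1=-2\sigma_2$, and (4.2) reads

$$I_+=3(w_1-p_1)-3\omega_0A_+ .$$

Differentiating $\mathcal L_0\sigma=-\kappa_+$ gives $\mathcal L_1p=-2b'p-2bP_+\sigma$. By Lemma 4,

$$3(w_1-p_1)\ge\mathrm{fp}\!\int\rho r^2\big(2b'p^2+2bP_+\sigma p\big)dr .$$

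We eliminate $P_+\sigma$ by (4.3), recalling that $\Phi=\rho r^2p$:

$$\int_{r_0}^\infty2\rho r^2bP_+\sigma p\,dr=-2\kappa_+\int_{r_0}^\infty b\Phi\,dr+\frac{b\Phi^2}{\rho r^2}\Big|_{r_0}+\int_{r_0}^\infty\Phi^2\Big(\frac b{\rho r^2}\Big)'dr .$$

The boundary term is $\omega_0/r_0+O(r_0)$ and has no finite part. Also $(b/\rho r^2)'=(b'+2b^2-2\omega)/\rho r^2$. Hence

$$3(w_1-p_1)\ge\mathrm{fp}\!\int\rho r^2\big[(3b'-2\omega)\,p^2+2b^2p^2-2\kappa_+bp\big]dr .\tag{5.5}$$

By Lemma 3(i), $3b'-2\omega=\omega+3r\omega'\ge\omega_0$. The excess over $\omega_0$ is $O(r^2)$, so its contribution is an ordinary nonnegative integral. Completing the square gives $2b^2p^2-2\kappa_+bp\ge-\kappa_+^2/2$. With (4.4), we obtain

$$3(w_1-p_1)\ge\omega_0(A_+-K)-\frac{\kappa_+^2}{2\kappa_-}.$$

Parts (ii) and (iii) of Lemma 3 now give

$$I_+\ge-2\omega_0A_+-\omega_0K-\tfrac12\kappa_-\ge-\omega_0(A_++A_-)-\tfrac12\kappa_- .\tag{5.6}$$

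We add (5.4) and (5.6), and use

$$I_++I_-=4\pi\Delta F(0),\qquad A_++A_-=8\pi F(0)<0,\qquad\kappa_-=4\pi\varphi(0)^2 .$$

This proves (5.1). Finally, $F(r)=F(0)+\Delta F(0)r^2/6+o(r^2)$, so (5.2) follows from Theorem 1. ∎

For $g=0$ we have $w_1=0$, and (4.8) and (5.4) give the exact value $\Delta F(0)=(5-3\ln2)\,\pi^{-3/2}$. The hole is thus present without any repulsion. In that case it comes entirely from the exclusion of the condensate mode from the cloud.

We turn to the anomalous density.

**Theorem 3.** *For $g>0$, the function $M$ is negative everywhere. There are constants $g_*$ and $c>0$ such that $\Delta M(0)\ge c\mu^{-1/2}$ for $g\ge g_*$. For such $g$, each sufficiently small $r>0$ and all sufficiently large $N$, we have $|\tilde m(r)|<|\tilde m(0)|$.*

*Proof.* The sign of $M$ follows from (4.6). In the rest of the proof $c$ and $C$ are absolute constants. By Lemma 3(i), $g\varphi^2\le\mu e^{-r^2/\mu}$. Thus $\mu\to\infty$ as $g\to\infty$, and we assume that $\mu$ is large. We shall bound $I_-$ from above and $I_+$ from below.

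We first need a lower bound on the condensate. Let $\chi$ be the first Dirichlet eigenfunction of the ball $r^2\le\mu/2$, with $\chi(0)=1$. Its eigenvalue is $2\pi^2/\mu$. At a maximum of $\chi/\varphi$ we have $\Delta\chi/\chi\le\Delta\varphi/\varphi$, which gives $g\varphi^2\ge\mu/4$ at that point. Hence $g\varphi^2\ge\mu\chi^2/4$ on the whole ball.

Put $r_1=\sqrt\mu/4$. For $r\le2r_1$ we then have $\rho\ge c$ and $P_+\ge c\mu$. The monotonicity of $\omega$ gives $\rho(2r_1)\le\exp(-3r_1^2\omega(r_1))$. Therefore

$$\omega\le C/\mu\ \text{ on }[0,r_1],\qquad\kappa_-\le C\mu^{-3/2},\qquad|A_-|\le C\kappa_-^{1/3}.\tag{5.7}$$

The last bound comes from (4.7), since $\rho\le1$ and $\Phi\ge\max(0,1-\kappa_-r^3/3)$.

Next we sharpen the bound on $\omega$ near the center. By (4.5) and (5.7), $H'\ge-C/\mu$ on $[0,3]$. Let $m=\max_{[0,1]}H$. Either $m\le C/\mu$, or $H\ge m/2$ on $[1,3]$. In the second case (4.5) gives $\omega'\ge cm$ on $[2,3]$, so that again $m\le C/\mu$ by (5.7). Integrating (4.5) twice, we get

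$$\omega-\omega_0\le Cr^2/\mu\qquad\text{for }r\le1 .\tag{5.8}$$

For the sign $-$, the equation for $w$ is $(\rho r^2w')'=2\rho w$. The function $w$ cannot vanish: multiplying by $w$ and integrating from a zero to infinity would give $w\equiv0$. Thus $w>0$ and $w'<0$. Moreover,

$$\big[\rho r^2(w-rw')\big]'=-2\rho r^3\omega w,$$

and the bracket goes from 3 at the origin to 0 at infinity. Hence $\rho r^2w\le3$ and $\int_0^\infty\rho r^3\omega w\,dr=3/2$. By (5.3), (5.7) and (5.8),

$$3w_1\le12\int_0^{r_1}\frac{\omega-\omega_0}{r^2}\,dr+\frac6{r_1^3}\le\frac C\mu .$$

Together with (5.4) and (5.7), this gives $I_-\le C/\mu$.

For the sign $+$, we claim that $K\ge c\sqrt\mu$. We may suppose $K\le\sqrt\mu$. Since $P_+\le2\mu$, equation (4.3) and the Cauchy-Schwarz inequality give

$$\Phi(r)\ge1-\kappa_+r^3/3-(2K\mu r^3/3)^{1/2}\ge\tfrac12\qquad\text{for }r\le r_2=\frac1{2\sqrt\mu}.$$

Thus $\sigma(r/2)-\sigma(r)\ge1/(2r)$ on this interval. It follows that $\int_0^{r_2}r^2\sigma^2dr\ge cr_2$, and so $K\ge c\mu r_2$, as claimed.

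By (5.6) and Lemma 3, $I_+\ge K/\mu-\kappa_-/2\ge c\mu^{-1/2}$. Hence $4\pi\Delta M(0)=I_+-I_-\ge c\mu^{-1/2}$ for large $\mu$. Since $M<0$, the statement on $\tilde m$ follows from Theorem 1. ∎

## 6. Conclusions and Perspectives

We have obtained the non-condensate and anomalous densities of a trapped Bose gas from its exact Gibbs state, at any fixed temperature $T=\tau T_c$ with $0<\tau<1$. This answers the question raised in [8] within the scaling (2.1)-(2.2).

The atom number enters through the temperature $T\sim N^{1/3}$ and through the coupling $g$, and increasing either does not remove the hole in the thermal cloud. The monotonic $\tilde n$ found from the local variational equations therefore does not describe the large-$N$ Gibbs state. At fixed $g$, the depth of the hole grows like $N^{1/3}$, while the central density of the cloud grows like $N^{1/2}$. The contrast is thus of order $N^{-1/6}$, which may explain why the hole can seem to disappear. For the anomalous density at large coupling, the exact state has the central peak found in [8].

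Three limitations should be noted. The range of the interaction shrinks like $N^{-\eta}$ with $\eta<1/18$, so the true GP scaling $\eta=1$ is not covered. We expect Theorem 1 to hold there with the full scattering length, and the curvature bounds, which involve only the GP equation, would then apply unchanged. The limit $N\to\infty$ is taken at fixed $g$ and $\tau$, which excludes the critical region and the temperatures at which quantum depletion dominates. Finally, we have determined the central shape of $\tilde m$ only for large $g$, and it remains open whether $\Delta M(0)>0$ for every $g>0$.
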